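# Separable Effects in the Presence of Unmeasured Time-Varying Common Causes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Separable effects distinguish the action of a treatment on an event of interest from its action on a competing event. Their standard identification formula requires that all common causes of the two events be measured. We show that an ordinary two-arm trial can identify them when a common cause is never measured, changes over time and is affected by treatment. The common cause is a hidden Markov process with $r$ states, and its transition intensities and all hazards are unrestricted smooth functions of time. We use two baseline risk factors, each excluded from the hazard of one event. If each has at least $2r$ levels, then the time and type of a single event per individual generically determine the entire hidden model, and hence the separable and controlled direct effects. With $r$ levels this is false. With $2r^2$ levels, the risk factors may also act on the hidden process. No proportional hazards assumption, copula or proxy is needed. We also give an estimator that converges at a polynomial rate when the true intensities are analytic.

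## 1. Introduction

Consider a trial with 1000 men with prostate cancer in each arm. Half are frail, but frailty is not recorded. Suppose that treatment does nothing to the cancer and causes early cardiovascular death in 200 frail men. Among the remaining men, the risk of cancer death is 0.4 if frail and 0.1 otherwise. Then 250 of 1000 men die of cancer under placebo, against 170 of 800 early survivors under treatment. An analyst who combines the cancer hazard under treatment with the cardiovascular hazard under placebo finds a direct effect of $\frac{170}{800}-\frac{250}{1000}\approx-0.04$. The true direct effect is zero.

Stensrud, Young, Didelez, Robins and Hernán [1], building on [2, 3], gave this direct effect an interventionist definition, as the effect of one component of a decomposed treatment. They identified it under *dismissible component conditions*, which fail in the example. They also named two threats to their own data analysis: common causes that are unmeasured, and common causes that vary over time. The second was later addressed for measured covariates [4]. Recent work continues to assume that the event processes share no unmeasured cause [5].

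The difficulty goes back to Tsiatis [6], who showed that competing risks data alone cannot reveal dependence between the risks. One response is to combine covariates with a model for how heterogeneity acts. Identification is known for proportional hazards and accelerated failure time models [7, 8, 9], for Archimedean copulas with exclusion restrictions [10, 11], and for first passage times of Lévy subordinators [12]. These models prescribe the form of the dependence or of the covariate effects.

A second response is to measure proxies of the common cause and solve bridge equations [13, 14]. This requires proxies that are informative about the hidden variable and satisfy conditional independences given it.

A third is to model disease progression as a hidden Markov process. Such phase-type models are natural, but their representations are not unique even when the intensities are constant [15]. The tensor arguments that identify other hidden Markov models [16] use repeated measurements, whereas here each individual contributes one terminal event.

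We prove that two exclusion restrictions generically identify the hidden Markov model, with all of its intensities varying freely in time. Identification is global, and it includes the number of hidden states. Thus the two threats named in [1] can be handled together. To our knowledge, no earlier result identifies an evolving common cause with unrestricted intensities from baseline covariates and one event per individual. We do require finitely many hidden states, so the results cited above are not special cases of ours.

The proof draws on three existing ideas. One is differential algebra for the identifiability of differential equations [17, 18]. Another is counting independent input functions, as in system inversion [19, 20]; see also [21, 22] on systems with unknown functions. The third is the spanning tree argument of rigidity theory [23, 24].

Sections 2–4 introduce the data, the model and the estimands. Section 5 states the identification results, Section 6 treats estimation, and Section 7 discusses limitations. The proofs are in the appendices.

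## 2. Observed data structure

A treatment $A\in\{0,1\}$ is randomized at baseline, and each arm has positive probability. Two baseline risk factors $X\in\{1,\dots,m_X\}$ and $Z\in\{1,\dots,m_Z\}$ are recorded. Either may combine several covariates. Further discrete covariates can be handled by stratification.

Time is continuous on $[0,\tau]$. Let $Y_t$ and $D_t$ indicate that the event of interest and the competing event, respectively, have occurred by time $t$. Each event precludes the other. The observed law is described by

$$
\begin{aligned}
p^a_{xz}(t)&=\Pr(X=x,Z=z,Y_t=D_t=0\mid A=a),\\
f^a_{xz}(t)&=\tfrac{d}{dt}\Pr(X=x,Z=z,Y_t=1\mid A=a),\\
g^a_{xz}(t)&=\tfrac{d}{dt}\Pr(X=x,Z=z,D_t=1\mid A=a).
\end{aligned}
$$

Loss to follow-up is considered in Section 5.5.

## 3. Decomposition of treatment effects with a hidden common cause

As in [1], treatment has components $A_Y$ and $A_D$, both equal to $A$ in the trial. Let $U_t\in\{1,\dots,r\}$ be an unmeasured health state. Its baseline law is given by the row vectors $\pi_{xz}$ with entries $\Pr(X=x,Z=z,U_0=u)$. The risk factors may or may not be associated with $U_0$.

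A *structure* consists of $r$ and three disjoint sets $\mathcal T_0,\mathcal T_X,\mathcal T_Z$ of permitted transitions $(u,v)$, $u\ne v$. The intensities of these transitions may depend on neither risk factor, on $X$, and on $Z$, respectively. Let $\mathcal Q_j$ be the space of $r\times r$ matrices with zero row sums and off-diagonal support in $\mathcal T_j$.

Given $X=x$ and $Z=z$, and under an intervention that sets the components to $(a_Y,a_D)$, we assume that $(U_t,Y_t,D_t)$ is a Markov process with the following intensities.

- The hazards of the event of interest in the $r$ states form a column vector $\lambda^{a_Y}_x(t)$, which does not depend on $z$.
- The hazards of the competing event form a column vector $\mu^{a_D}_z(t)$, which does not depend on $x$.
- Before either event, $U_t$ has generator $R^{a_R}(t)+B^{a_Y}_x(t)+C^{a_D}_z(t)$, whose terms lie in $\mathcal Q_0$, $\mathcal Q_X$ and $\mathcal Q_Z$.

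Here $a_R$ stands for $a_Y$ or $a_D$, according to which component the investigator holds responsible for the transitions in $\mathcal T_0$. Arm $a$ of the trial has the law of the intervention $(a,a)$. If treatment does not affect $U_t$, this is the decomposition of [1]. Otherwise it is the generalized decomposition of [4], with the time-varying covariates unmeasured.

In each arm there are

$$
N=|\mathcal T_0|+m_X(r+|\mathcal T_X|)+m_Z(r+|\mathcal T_Z|)
$$

intensities, which we collect in a vector $\theta^a(t)$. They are arbitrary nonnegative $C^\infty$ functions. A *model* is a structure together with $(\pi,\theta^0,\theta^1)$. A *relabeling* applies one permutation of the hidden states to all of these.

### 3.1. Estrogen therapy and prostate cancer

In the application of [1], $U_t$ could indicate frailty that develops or resolves during follow-up, at rates affected by estrogen. Then $X$ could describe features of the tumor, and $Z$ could describe an inherited tendency to thrombosis. If frailty is binary and its course is unaffected by $X$ and $Z$, our results require four levels of each. Two binary covariates for each event would be enough.

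### 3.2. Practical considerations

The exclusion restrictions need a subject-matter justification. They hold conditional on the current hidden state, so each risk factor will usually be associated with both events in the data. The attribution of intensities to treatment components is also a causal assumption. It is used to define the estimands, but not to recover $\theta^0$ and $\theta^1$.

## 4. Definition of the estimands

Let $q^{a_Y,a_D}_{xz}(t)$ be the row vector whose $u$th entry is the probability, under $(a_Y,a_D)$, of having covariates $(x,z)$ and being event-free in state $u$ at time $t$. It starts at $\pi_{xz}$ and solves

$$
\tfrac{d}{dt}q^{a_Y,a_D}_{xz}=q^{a_Y,a_D}_{xz}\left\{R^{a_R}+B^{a_Y}_x+C^{a_D}_z-\operatorname{diag}(\lambda^{a_Y}_x+\mu^{a_D}_z)\right\}. \tag{1}
$$

The counterfactual risk is

$$
\Pr(Y_t^{a_Y,a_D}=1)=\sum_{x,z}\int_0^t q^{a_Y,a_D}_{xz}(s)\,\lambda^{a_Y}_x(s)\,ds. \tag{2}
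$$

Contrasts of (2) in $a_Y$ are the separable direct effects, and contrasts in $a_D$ are the separable indirect effects. Setting $\mu=0$ in (1) gives the risk under an intervention that removes the competing event and preserves the other intensities. Its contrast between arms is the controlled direct effect. None of these quantities changes under relabeling.

Writing $q^a=q^{a,a}$, the observed functions are

$$
p^a_{xz}=q^a_{xz}\mathbf 1,\qquad f^a_{xz}=q^a_{xz}\lambda^a_x,\qquad g^a_{xz}=q^a_{xz}\mu^a_z. \tag{3}
$$

## 5. Identification of separable effects

### 5.1. Identifiability conditions

When $r=1$, the formula of [1] applies, so let $r\ge2$. Let $k$ be the largest number of transitions in $\mathcal T_X$, or in $\mathcal T_Z$, that leave a single state.

First, the risk factors must have enough levels:

$$
\mathbf{L}:\qquad m_X,\ m_Z\ \ge\ 2r(k+1).
$$

This asks for $2r$ levels if the risk factors do not affect the hidden transitions, and never for more than $2r^2$.

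Second, we exclude coincidences among the intensities. For each structure satisfying L, Appendix A.5 produces an integer $\kappa$ and a nonzero polynomial $\Delta$, which depend only on the structure and on $m_X,m_Z$. Put

$$
\Delta^a(t)=\Delta\big(q^a(t),\theta^a(t),\partial_t\theta^a(t),\dots,\partial_t^\kappa\theta^a(t)\big).
$$

We call a model *regular* if it satisfies L and the following conditions.

- **R1.** In each arm, $\Delta^a(t)\neq0$ on a dense set of times.
- **R2.** In each arm, there is no time at which two states have the same values of all the hazards $\lambda^a_x,\mu^a_z$.
- **R3.** No two states have the same baseline probability in every cell $(x,z)$.

Finally, we call a second model *no larger* than the first if $\tilde N<N$, or if $\tilde N=N$ and $\tilde r\le r$. This includes all models with the same structure. Of any two models, one is no larger than the other.

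### 5.2. Identification theorem

**Theorem 1.** *Suppose that the true model is regular. Every model that is no larger and has the same observed law is a relabeling of the true model. In particular, the structure, the baseline law, all intensities, the separable effects and the controlled direct effect are identified on $[0,\tau]$.*

The second model need not be regular or close to the truth. Moreover, any two regular models with the same observed law are relabelings of each other. Hence, among regular models, the number of states and the sets $\mathcal T_0,\mathcal T_X,\mathcal T_Z$ need not be known in advance. The data also determine whether treatment affects the hidden process.

The next result shows that regularity is typical.

**Theorem 2.** *Fix a structure satisfying L and a strictly positive $\pi$ satisfying R3. If the permitted transitions do not lead from every state to every other, exclude also a Lebesgue null set of $\pi$. Then:*

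1. *The regular models form a residual set, that is, they contain a countable intersection of dense open sets, in the space of positive intensities with the $C^\infty$ topology.*
2. *For all sufficiently large $d$, Lebesgue almost every model whose log-intensities are polynomials of degree at most $d$ is regular.*

*Both statements also hold within the submodel in which treatment does not affect the hidden transitions.*

When all states communicate, $X$ and $Z$ may therefore be independent of $U_0$. For example, they may be randomized. Condition R3 then says that the states have different baseline prevalences.

Theorems 1 and 2 are proved in Appendices A and B.

### 5.3. Intuition on the identification theorem

Each arm supplies $2m_Xm_Z$ incidence curves, generated by only $N$ unknown functions. A rapid fluctuation in $\lambda_x$ moves the curves $(f_{xz})_z$ within the column space of the matrix with rows $q_{xz}$. A second model with no more free functions needs all of them to follow the fluctuations of the true model, so it must have the same column spaces. Matching these spaces across all $x$ and $z$ forces $\tilde q_{xz}(t)=q_{xz}(t)S(t)$ for a single matrix $S(t)$.

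Events remove individuals from a state without moving them to another, so hazards enter (1) as diagonal matrices. The only change of basis that preserves diagonal matrices and total probability is a permutation. Finally, randomization gives both arms the same $\pi$, which matches the states across arms.

### 5.4. The number of levels

**Proposition 3.** *Fix any structure with $r\ge2$, and let $m_X,m_Z\le r$. There is a nonempty open set of models at which $\Pr(Y_\tau^{a_Y=1,a_D=0}=1)$ is not identified, even if the structure is known.*

See Appendix C for the proof. For $k=0$, the smallest common number of levels that gives generic identification thus lies between $r+1$ and $2r$.

Some exceptional set is unavoidable in Theorem 1. To see this, apply Proposition 3 with $m_X=m_Z=1$ and then adjoin risk factors that are independent of everything else.

### 5.5. Separable effects in the presence of censoring

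Censoring that is independent given $(A,X,Z)$, with positive probability of complete follow-up, leaves the functions (3) identified.

Censoring may also depend on the hidden state, through a smooth hazard vector $\gamma^a_z(t)$. Merge it with the competing event, and suppose that the merged model is regular. Theorem 1 identifies $q^a_{xz}$ and $\mu^a_z+\gamma^a_z$. The observed censoring densities are $q^a_{xz}\gamma^a_z$. By the choice of $\Delta$, the rows $(q^a_{xz})_x$ span $\mathbb R^r$ on a dense set of times. Hence $\gamma^a_z$ is identified, and so are $\mu^a_z$ and the risks (2) in the absence of censoring.

## 6. Estimation of separable effects

Let $\mathbf F(t)$ collect $p^a_{xz}(t)$, $\int_0^tf^a_{xz}$ and $\int_0^tg^a_{xz}$. Let $\hat{\mathbf F}_n(t)$ collect the corresponding sample proportions from $n$ independent individuals. Let $\Theta$ be a set of models with the true structure that contains the truth and is compact in the $C^\infty$ topology. Choose a measurable minimizer of $\|\mathbf F-\hat{\mathbf F}_n\|_\infty$ over $\Theta$, and substitute it into (1) and (2).

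**Proposition 4.** *Suppose that the true model is regular and its intensities are real analytic on $[0,\tau]$. For some $c>0$, the estimated model, up to relabeling, and all estimated risks have error $O_P(n^{-c})$ uniformly on $[0,\tau]$.*

See Appendix D for the proof. The other members of $\Theta$ need not be regular or analytic.

## 7. Discussion

Measurement of all common causes is not necessary for identifying separable effects. Two cause-specific risk factors can replace it, even when the common cause evolves and responds to treatment. The result also applies when $D$ is the first deviation from a trial protocol. Setting $\mu=0$ then gives a per-protocol risk under unmeasured time-varying confounding of adherence.

There are several limitations. The hidden process must be Markov with finitely many states, and Theorem 1 does not exclude larger models that are irregular. We have no explicit expression for $\Delta$, and a particular parametric submodel could lie within the exceptional set. The exponent in Proposition 4 is not explicit and may be small, so we make no claim about precision in trials of ordinary size. The optimal rate and the exact number of levels required remain open.

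## References

1. M. J. Stensrud, J. G. Young, V. Didelez, J. M. Robins and M. A. Hernán. Separable effects for causal inference in the presence of competing events. *J. Amer. Statist. Assoc.* 117, 2022. arXiv:1901.09472.
2. J. M. Robins and T. S. Richardson. Alternative graphical causal models and the identification of direct effects. In *Causality and Psychopathology*, Oxford University Press, 2010.
3. V. Didelez. Defining causal mediation with a longitudinal mediator and a survival outcome. *Lifetime Data Anal.* 25, 2019.
4. M. J. Stensrud, M. A. Hernán, E. J. Tchetgen Tchetgen, J. M. Robins, V. Didelez and J. G. Young. A generalized theory of separable effects in competing event settings. *Lifetime Data Anal.* 27, 2021.
5. Y. Deng, P. Gilbert, Y. Fong and B. Zhang. Causal mediation analysis for a time-to-event endpoint in the presence of competing events. arXiv:2611.13327.
6. A. Tsiatis. A nonidentifiability aspect of the problem of competing risks. *Proc. Natl. Acad. Sci. USA* 72, 1975.
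7. J. J. Heckman and B. E. Honoré. The identifiability of the competing risks model. *Biometrika* 76, 1989.
8. J. H. Abbring and G. J. van den Berg. The identifiability of the mixed proportional hazards competing risks model. *J. R. Stat. Soc. B* 65, 2003.
9. S. Lee and A. Lewbel. Nonparametric identification of accelerated failure time competing risks models. *Econometric Theory* 29, 2013.
10. M. Hiabu, S. M. S. Lo and R. A. Wilke. Identifiability and estimation of the competing risks model under exclusion restrictions. arXiv:2309.01465.
11. I. Akhmedov. Refutable exclusion restrictions in competing risks with categorical covariates. arXiv:2609.28866.
12. R. Liu. A competing risks model with time-varying heterogeneity and simultaneous failure. *Quant. Econ.* 11, 2020.
13. A. Ying. Proximal survival analysis to handle dependent right censoring. *J. R. Stat. Soc. B* 86, 2024.
14. C. Park, M. J. Stensrud and E. J. Tchetgen Tchetgen. Proximal causal inference for conditional separable effects. arXiv preprint, 2024.
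15. B. H. Lindqvist. Phase-type models for competing risks, with emphasis on identifiability issues. *Lifetime Data Anal.* 29, 2023.
16. E. S. Allman, C. Matias and J. A. Rhodes. Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* 37, 2009.
17. L. Ljung and T. Glad. On global identifiability for arbitrary model parametrizations. *Automatica* 30, 1994.
18. H. Hong, A. Ovchinnikov, G. Pogudin and C. Yap. Global identifiability of differential models. *Comm. Pure Appl. Math.* 73, 2020.
19. M. K. Sain and J. L. Massey. Invertibility of linear time-invariant dynamical systems. *IEEE Trans. Automat. Control* 14, 1969.
20. M. Fliess. A note on the invertibility of nonlinear input-output differential systems. *Systems Control Lett.* 8, 1986.
21. É. Busvelle and J.-P. Gauthier. On determining unknown functions in differential systems, with an application to biological reactors. *ESAIM Control Optim. Calc. Var.* 9, 2003.
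22. A. Martinelli. Identifiability of nonlinear ODE models with time-varying parameters: the general analytical solution and applications in viral dynamics. arXiv:2211.13507.
23. T.-S. Tay. Rigidity of multi-graphs. I. Linking rigid bodies in $n$-space. *J. Combin. Theory Ser. B* 36, 1984.
24. W. Whiteley. The union of matroids and the rigidity of frameworks. *SIAM J. Discrete Math.* 1, 1988.

## Appendix A. Proof of identifiability

We first prove uniqueness for formal power series with algebraically independent coefficients. We then turn this into a polynomial identity involving finitely many derivatives, which applies to smooth functions.

### A.1. Notation

Fix a structure satisfying L and one arm, and drop the superscript $a$. Let $\mathcal D$ be the space of diagonal matrices, and let $\mathcal Q=\mathcal Q_0\oplus\mathcal Q_X\oplus\mathcal Q_Z$. Write

$$
\mathbf B_x=B_x-\operatorname{diag}\lambda_x,\quad \mathbf C_z=C_z-\operatorname{diag}\mu_z,\quad G_{xz}=R+\mathbf B_x+\mathbf C_z,\quad \sigma_{xz}=\lambda_x+\mu_z.
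$$

Let $\mathbb F$ be any field of characteristic zero. A *formal solution* is a pair $(q,\theta)$ with entries in $\mathbb F[[t]]$ such that $q'_{xz}=q_{xz}G_{xz}$. It is determined by $q(0)$ and $\theta$. Its *output* $(p,f,g)$ is given by (3). It is *free* if the entries of $q(0)$ and all coefficients of $\theta$ are algebraically independent over $\mathbb Q$.

Tildes refer to a second structure with the same $m_X,m_Z$.

### A.2. Rank conditions

In this subsection, $q$ and $\theta$ have entries in $\mathbb F$. For $H\in\mathcal Q$, put

$$
M_{xz}(H)=HG_{xz}-G_{xz}H+\operatorname{diag}(H\sigma_{xz}).
$$

Define a linear map $\Lambda$ with arguments $\alpha_x,\beta_z\in\mathbb F^r$, $E_x\in\mathcal Q_X$, $F_z\in\mathcal Q_Z$ and $H\in\mathcal Q$, subject to $E_1=F_1=0$. Its domain has dimension $N$. Its value has two coordinates for each cell:

$$
\begin{aligned}
f\text{-coordinate:}&\quad q_{xz}\{\alpha_x+F_z\lambda_x+M_{xz}(H)\lambda_x\},\\
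g\text{-coordinate:}&\quad q_{xz}\{\beta_z+E_x\mu_z+M_{xz}(H)\mu_z\}.
\end{aligned}\tag{4}
$$

Let $W$ be its image. *Block $x$* means the $f$-coordinates with a given $x$. *Block $z$* means the $g$-coordinates with a given $z$.

**Lemma A1.** *Suppose that the entries of $(q,\theta)$ are algebraically independent over $\mathbb Q$.*

*(a) If $q_{xz}\alpha_x=q_{xz}\beta_z$ for all $x,z$, then all the vectors $\alpha_x,\beta_z$ are equal. In particular, the $q_{xz}$ with fixed $x$, or with fixed $z$, span $\mathbb F^r$.*

*(b) We have $\dim W=N$. An element of $W$ supported on block $x$ has the form $(q_{xz}\alpha)_z$ there. An element supported on block $z$ has the form $(q_{xz}\beta)_x$.*

*(c) The $\lambda_x$ span $\mathbb F^r$, the $\mathbf B_x-\mathbf B_1$ span $\mathcal D+\mathcal Q_X$, and the $\mathbf C_z-\mathbf C_1$ span $\mathcal D+\mathcal Q_Z$.*

*Proof.* A matrix of polynomials over $\mathbb Q$ has full column rank at algebraically independent arguments if it has full column rank at some argument. We may therefore choose convenient values.

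Split the levels of $X$ (rows) into $2r$ groups of size at least $k+1$, indexed modulo $2r$. Do the same for the levels of $Z$ (columns). Give a cell in row group $i$ and column group $l$ the color $u\in\{1,\dots,r\}$ if $l-i\equiv2u-1$ or $2u$. For each color, each group is joined to two consecutive groups of the other kind. The cells of that color therefore form a connected bipartite graph on all the levels. Take $q_{xz}$ to be the unit vector indexed by the color of $(x,z)$.

(a) Subtracting a common vector, we may assume $\alpha_1=0$. The equations say that $\alpha_{xu}=\beta_{zu}$ on cells of color $u$. By connectedness, all the vectors vanish. For the spanning statement, let only one of the vectors be nonzero.

(b) Fix $x_0$. We show that if all coordinates outside block $x_0$ vanish, then all arguments other than $\alpha_{x_0}$ vanish. Together with the symmetric statement for $z_0$ and the spanning statement in (a), this proves (b).

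This is again a claim of full column rank. Use the same $q$, and take $R=B_x=C_z=0$. For every vector $w$,

$$
\{M_{xz}(H)w\}_u=-\sum_{v\ne u}H_{uv}(\sigma_{xz,v}-\sigma_{xz,u})(w_v-w_u).
$$

Fix $u$. Put $\ell_{xv}=\lambda_{xv}-\lambda_{xu}$, $n_{zv}=\mu_{zv}-\mu_{zu}$ and $V=\{v:(u,v)\in\mathcal T_Z\}$. For $v\in V$, let

$$
\omega_{zv}=F_{z,uv}-H_{uv}(n_{zv}-n_{1v}),
$$

so that $\omega_{1v}=0$. Subtract the $f$-coordinates of two cells $(x,z)$ and $(x,z')$ of color $u$, where $x\ne x_0$. This gives

$$
\sum_{v\in V}(\omega_{zv}-\omega_{z'v})\ell_{xv}-\sum_{v\notin V\cup\{u\}}H_{uv}(n_{zv}-n_{z'v})\ell_{xv}=0. \tag{5}
$$

We claim that, for generic $(\lambda,\mu)$, the system (5) forces all of its unknowns $\omega_{zv}$ and $H_{uv}$ to vanish. One example suffices. Take the $n_{zv}$ distinct in $z$. In each row group, choose $|V|\le k$ rows other than $x_0$, and let their vectors $\ell_x$ be the unit vectors indexed by $V$. At least $2r-1$ rows other than $x_0$ remain. Assign to some of them the unit vectors indexed by $v\notin V\cup\{u\}$.

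The latter rows give $H_{uv}=0$ for these $v$. The former rows show that $\omega_{zv}$ is constant on any two consecutive column groups. It is therefore constant, and hence zero. This proves the claim.

For generic $(\lambda,\mu)$, the claim holds for all $u$ at once, and so does its analogue for the $g$-coordinates. The $f$-coordinates show that the off-diagonal support of $H$ lies in $\mathcal T_Z$. The $g$-coordinates show that it lies in $\mathcal T_X$. These sets are disjoint, so $H=0$. Now $\omega=0$ gives $F_z=0$, and symmetrically $E_x=0$. Every row and column contains every color, so $\beta_z=0$ for all $z$ and $\alpha_x=0$ for $x\neq x_0$.

(c) The $\mathbf B_x$ are independent generic points of $\mathcal D+\mathcal Q_X$, whose dimension is at most $r(k+1)\le m_X-1$. The other two statements follow in the same way. ∎

### A.3. Perturbations of the intensities

Let $(q,\theta)$ be a formal solution for any structure. Given a perturbation $\delta\theta=h\in\mathbb F[[t]]^N$, define $\delta q$ by

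$$
(\delta q_{xz})'=\delta q_{xz}\,G_{xz}+q_{xz}\,\delta G_{xz},\qquad \delta q_{xz}(0)=0,
$$

and put

$$
\mathcal Lh=\big(\delta q_{xz}\,\lambda_x+q_{xz}\,\delta\lambda_x,\ \ \delta q_{xz}\,\mu_z+q_{xz}\,\delta\mu_z\big)_{x,z}.
$$

The map $\mathcal L$ is $\mathbb F$-linear, and $\mathcal Lh$ modulo $t^n$ depends only on $h$ modulo $t^n$. Evaluate $W$ at $(q(0),\theta(0))$.

**Lemma A2.** *For every $w\in W$ and $j\ge2$, there is an $h=O(t^{j-2})$ with $\mathcal Lh=wt^j+O(t^{j+1})$.*

*Proof.* By linearity, we may treat the part of (4) with $H=0$ and the part involving only $H$ separately.

For the first part, take $\delta R=0$ and

$$
\delta B_x=jt^{j-1}E_x,\quad \delta C_z=jt^{j-1}F_z,\quad \delta\lambda_x=t^j(\alpha_x-E_x\lambda_x),\quad \delta\mu_z=t^j(\beta_z-F_z\mu_z).
$$

Then $\delta q_{xz}=t^jq_{xz}(E_x+F_z)+O(t^{j+1})$, which gives (4) with $H=0$.

For the second part, let $\phi=jt^{j-1}$. Perturb the generator in every cell by $\phi'H$, by adding the three parts of this matrix to $R$, to every $B_x$ and to every $C_z$. Take $\delta\lambda_x=-\phi H\lambda_x(t)$ and $\delta\mu_z=-\phi H\mu_z(t)$. Then

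$$
\delta G_{xz}=\phi'H+\phi\operatorname{diag}(H\sigma_{xz}).
$$

Write $\delta q_{xz}=\phi\,q_{xz}H+\xi_{xz}$. Substitution gives

$$
\xi'_{xz}=\xi_{xz}G_{xz}+\phi\,q_{xz}M_{xz}(H),\qquad \xi_{xz}(0)=0,\qquad \mathcal Lh=(\xi_{xz}\lambda_x,\ \xi_{xz}\mu_z)_{x,z}.
$$

Hence $\xi_{xz}=t^jq_{xz}M_{xz}(H)+O(t^{j+1})$, as required. ∎

### A.4. Uniqueness of formal solutions

**Lemma A3.** *Let $(q,\theta)$ be a free formal solution. Let $(\tilde q,\tilde\theta)$ be a formal solution over the same field, with a structure that is no larger and with the same output. Then the second structure and solution are a relabeling of the first.*

*Proof.*

*Step 1: the second solution reproduces all perturbations of high order.* Let $\mathbb F_j$ be the field generated over $\mathbb Q$ by $q(0)$ and the coefficients of $\theta$ of order less than $j$. The transcendence degree of $\mathbb F_j(\tilde q(0))$ over $\mathbb F_j$ is finite and nonincreasing in $j$. It is therefore constant from some $j_0$ onward. By additivity of transcendence degree, the coefficients of $\theta$ of order at least $j_0$ are algebraically independent over $\mathbb F_{j_0}(\tilde q(0))$.

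In characteristic zero, a derivation can be prescribed arbitrarily on algebraically independent elements and then extended to any larger field. So for every $h=O(t^{j_0})$ there is a derivation $\delta$ of $\mathbb F$ that vanishes on $\mathbb F_{j_0}(\tilde q(0))$ and, applied coefficientwise, satisfies $\delta\theta=h$.

This derivation commutes with $d/dt$ and annihilates both $q(0)$ and $\tilde q(0)$. Applying it to the two differential equations and to the common output gives

$$
\mathcal Lh=\tilde{\mathcal L}(\delta\tilde\theta). \tag{6}
$$

*Step 2: counting dimensions.* Let $\tilde V_j$ be the space of vectors $w$ such that some element of the image of $\tilde{\mathcal L}$ equals $wt^j+O(t^{j+1})$. Filtering that image by order of vanishing gives

$$
\sum_{j<n}\dim\tilde V_j=\dim(\operatorname{im}\tilde{\mathcal L}\bmod t^n)\le\tilde Nn.
$$

By Lemma A2 and (6), $W\subset\tilde V_j$ for $j\ge j_0+2$. By Lemma A2 applied to the second solution, also $\tilde W\subset\tilde V_j$. Letting $n\to\infty$ and using Lemma A1(b), we obtain

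$$
N=\dim W\le\dim(W+\tilde W)\le\tilde N\le N.
$$

Thus $\tilde W\subset W$ and $\tilde N=N$. As the second structure is no larger, $\tilde r\le r$.

For each $x$ and each $\tilde\alpha\in\mathbb F^{\tilde r}$, the space $\tilde W$ contains the vector $(\tilde q_{xz}(0)\tilde\alpha)_z$ supported on block $x$. Lemma A1(b) therefore gives $\tilde q_{xz}(0)=q_{xz}(0)S^X_x$ for some $r\times\tilde r$ matrix $S^X_x$. Likewise, $\tilde q_{xz}(0)=q_{xz}(0)S^Z_z$. By Lemma A1(a), applied to each column, all these matrices are equal.

*Step 3: from one time to all times.* Re-expand both solutions at time $s+t$, as power series in $t$ over the field $\mathbb F((s))$. The first is still free, because a polynomial relation over $\mathbb Q$ among $q(s),\theta(s),\theta'(s),\dots$ would also hold at $s=0$. Applying Steps 1 and 2 over this field gives

$$
\tilde q_{xz}(s)=q_{xz}(s)S(s)\quad\text{for all }x,z, \tag{7}
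$$

where $S$ has entries in $\mathbb F((s))$. Lemma A1 also applies to $(q(s),\theta(s))$ over this field.

*Step 4: $S$ is a permutation matrix.* Equality of the outputs, (7) and the spanning statement in Lemma A1(a) give

$$
S\mathbf 1=\mathbf 1,\qquad S\tilde\lambda_x=\lambda_x,\qquad S\tilde\mu_z=\mu_z.
$$

The $\lambda_x$ span, so $S$ has rank $r$. Hence $\tilde r=r$ and $S$ is invertible. Differentiating (7) yields

$$
q_{xz}\Big\{\big(S'+RS-S\tilde R+\mathbf B_xS-S\tilde{\mathbf B}_x\big)+\big(\mathbf C_zS-S\tilde{\mathbf C}_z\big)\Big\}=0.
$$

By Lemma A1(a), the first term in parentheses does not depend on $x$, the second does not depend on $z$, and their sum is zero. In particular,

$$
S^{-1}(\mathbf B_x-\mathbf B_1)S=\tilde{\mathbf B}_x-\tilde{\mathbf B}_1,\qquad S^{-1}(\mathbf C_z-\mathbf C_1)S=\tilde{\mathbf C}_z-\tilde{\mathbf C}_1.
$$

Lemma A1(c) now gives

$$
S^{-1}(\mathcal D+\mathcal Q_X)S\subset\mathcal D+\tilde{\mathcal Q}_X,\qquad S^{-1}(\mathcal D+\mathcal Q_Z)S\subset\mathcal D+\tilde{\mathcal Q}_Z. \tag{8}
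$$

The two right-hand sides intersect in $\mathcal D$, since $\tilde{\mathcal T}_X$ and $\tilde{\mathcal T}_Z$ are disjoint. So $S^{-1}\mathcal DS\subset\mathcal D$. Conjugation by $S$ therefore permutes the diagonal idempotents of rank one, and $S$ has exactly one nonzero entry in each row and column. Since $S\mathbf 1=\mathbf 1$, it is a permutation matrix, and $S'=0$.

Relabel so that $S=I$. Then $q$, $\lambda$, $\mu$ and $G$ agree in the two solutions. By (8), $\mathcal T_X\subset\tilde{\mathcal T}_X$ and $\mathcal T_Z\subset\tilde{\mathcal T}_Z$. Every transition in $\mathcal T_0$ has nonzero intensity, so it is permitted in the second structure. The equality $\tilde N=N$ then forces the structures to coincide. ∎

### A.5. Reduction to finitely many derivatives

For a second structure that is no larger, define the polynomial

$$
\Pi=\prod_\rho\big\|(\tilde q(0),\tilde\theta(0))-\rho(q(0),\theta(0))\big\|^2.
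$$

Here $\|\cdot\|^2$ is the sum of squared entries, and $\rho$ runs over the permutations that carry the first structure to the second. An empty product equals 1.

Regard $q(0)$, $\tilde q(0)$ and the coefficients of $\theta$ and $\tilde\theta$ as indeterminates over $\mathbb Q$. The coefficients $P_1,P_2,\dots$ of the difference between the two outputs are polynomials in these indeterminates.

**Lemma A4.** *There are a nonzero polynomial $\Delta$ in the indeterminates of the first solution alone, an integer $e\ge1$, and finitely many polynomials $h_i$ such that*

$$
\Delta\,\Pi^e=\sum_ih_iP_i. \tag{9}
$$

*Proof.* Suppose not. Then the ideal generated by the $P_i$ misses the multiplicative set of all products $\Delta\Pi^e$ with $\Delta\ne0$ and $e\ge0$. Some prime ideal therefore contains all the $P_i$ and misses this set.

Over the fraction field of the quotient by this prime ideal, we obtain two formal solutions with the same output. The first is free, and $\Pi\ne0$. This contradicts Lemma A3. ∎

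Only finitely many structures are no larger than the first. Taking a product, we may use the same $\Delta$ for all of them. For Section 5.5, we also multiply $\Delta$ by one $r\times r$ minor of $(q_{xz}(0))_x$ for each $z$. Let $\kappa$ bound the orders of all Taylor coefficients, of intensities or outputs, that occur in the identities (9). Rewritten in terms of derivatives, $\Delta$ is the polynomial of Section 5.1.

### A.6. Proof of Theorem 1

At any time $t$, the Taylor series of a smooth model form a formal solution over $\mathbb R$. If two models have the same observed law, then all the $P_i$ vanish at every time in both arms. By (9), $\Pi=0$ whenever $\Delta^a(t)\ne0$. In particular, the two structures agree up to relabeling.

Fix an arm, and consider the finitely many closed sets

$$
J_\rho=\{t\in[0,\tau]:(\tilde q^a(t),\tilde\theta^a(t))=\rho(q^a(t),\theta^a(t))\}.
$$

By R1 their union is dense, so it equals $[0,\tau]$. By R2 they are disjoint. The interval is connected, so $J_{\rho_a}=[0,\tau]$ for a single permutation $\rho_a$.

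At time zero, $\rho_0\pi=\tilde\pi=\rho_1\pi$. Condition R3 gives $\rho_0=\rho_1$. ∎

## Appendix B. Proof that regularity is generic

Conditions R1 and R2 concern one arm at a time. Projection onto the intensities of one arm is continuous and open, including in the submodel where the arms share their transitions. Preimages of residual sets are therefore residual, and preimages of null sets of coefficients are null. So it suffices to prove Theorem 2 for one arm.

Write $\Delta(t;\theta)$ for the value of $\Delta$ at time $t$, given $q(0)=\pi$.

*Step 1: for each $t_0\in(0,\tau]$, some smooth real-valued $\theta$ has $\Delta(t_0;\theta)\ne0$.* In this step, intensities may be negative.

Suppose first that all states communicate. The propagators of (1) over $[0,t_0]$ for piecewise constant $\theta$ form a subgroup of $GL_r(\mathbb R)^{m_Xm_Z}$, because $G$ is linear in $\theta$ and $\theta$ may be rescaled or negated. The closure of this subgroup is a Lie group, whose Lie algebra contains every admissible array $(G_{xz})$.

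Write $e_{uv}$ for the matrix units, and let $(u,v)$ be a permitted transition. The Lie algebra contains the following three arrays:

- $e_{uu}$ in row $x$, and zero elsewhere;
- $e_{uu}$ in column $z$, and zero elsewhere;
- $e_{uv}-e_{uu}$ in every cell.

Bracketing the third with the second, and the result with the first, gives $e_{uv}$ in the single cell $(x,z)$. Since all states communicate, these elements generate $\mathfrak{sl}_r$ in each cell. The group $SL_r(\mathbb R)$ is transitive on nonzero vectors, so the attainable values of $q(t_0)$ are dense in $\mathbb R^{rm_Xm_Z}$.

A piecewise constant $\theta$ can be approximated in $L^1$ by smooth functions with any prescribed derivatives of orders $0,\dots,\kappa$ at $t_0$. The value $q(t_0)$ is continuous under such approximation. Thus the attainable arguments of $\Delta$ are dense, and $\Delta$ is nonzero at one of them.

Now consider a general set of transitions. The value $q(t_0)=c\pi$ is attainable for every $c>0$, by using one common real hazard and no transitions. The same approximation works unless $\Delta(c\pi,\cdot)$ vanishes identically for all $c>0$. The cone over the open simplex is open, so such $\pi$ lie in a proper algebraic subset of the simplex. This null set does not depend on $t_0$.

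*Step 2: condition R1.* The map $\theta\mapsto\Delta(t_0;\theta)$ is continuous on $C^\infty$. It is analytic along every line, since (1) is a linear differential equation with coefficients linear in $\theta$. By Step 1, it is nonzero on a dense open set. Restricting to the open set of positive $\theta$ and intersecting over rational $t_0$ shows that R1 holds on a residual set.

By polynomial approximation in $C^\kappa$, some $\theta$ with polynomial log-intensities has $\Delta(\tau;\theta)\ne0$. For all sufficiently large $d$, the function $\Delta(\tau;\theta)$ is therefore a nonzero analytic function of the coefficients, and so it is nonzero almost everywhere. Whenever it is nonzero, $t\mapsto\Delta(t;\theta)$ is a nonzero analytic function, and R1 holds.

*Step 3: condition R2.* For $u\ne v$, consider the curve

$$
t\mapsto\big(\log\lambda_{1u}(t)-\log\lambda_{1v}(t),\ \log\mu_{1u}(t)-\log\mu_{1v}(t)\big).
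$$

It is smooth, so its image has measure zero in the plane. After almost any constant shifts of the log-hazards, all these curves avoid the origin, and R2 holds. By compactness of $[0,\tau]$, R2 is also an open condition. It therefore holds on a dense open set and, by Fubini's theorem, for almost all polynomial coefficients. ∎

## Appendix C. Proof of non-identification with few levels

Let $K_x(q)$ be the $m_Z\times r$ matrix with rows $q_{xz}$, and define $K_z(q)$ analogously. Consider a model with positive parameters in which all these matrices have full row rank on $[0,\tau]$ in both arms. We construct a family of models with the same observed law.

Fix a matrix $H$ with zero row sums and positive off-diagonal entries. For $c$ near zero, let $S_c=I+cH$ and $\tilde\pi_{xz}=\pi_{xz}S_c$. Keep the transition intensities unchanged. In each arm, put

$$
\tilde\lambda_x=S_c^{-1}\lambda_x+K_x(\tilde q)^+\big\{(f_{xz})_z-K_x(\tilde q)S_c^{-1}\lambda_x\big\},\qquad K^+=K^\top(KK^\top)^{-1}.
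$$

Define $\tilde\mu_z$ from $\mu_z$, $K_z(\tilde q)$ and $(g_{xz})_x$ in the same way.

Substitution into (1) gives a smooth differential equation for $\tilde q$, which is solved by $q$ when $c=0$. For small $c$, its solution exists on $[0,\tau]$, depends smoothly on $c$, and gives positive hazards. By construction, $\tilde f=f$ and $\tilde g=g$. Since $\tilde\pi_{xz}\mathbf 1=\pi_{xz}\mathbf 1$, also $\tilde p=p$. At time zero the correction terms vanish, so

$$
\tilde\lambda_x(0)=S_c^{-1}\lambda_x(0),\qquad \tilde\mu_z(0)=S_c^{-1}\mu_z(0).
$$

Let $\psi(c,t)$ be the risk under $(a_Y,a_D)=(1,0)$ in the new model. The rank conditions and the condition $\partial_c\psi(0,\tau)\ne0$ are open. It therefore suffices to find one model that satisfies them.

Since $m_X,m_Z\le r$, we can choose a positive $\pi$ for which the rank conditions hold at time zero. Choose constant positive intensities, with the same transitions in both arms. Let $\lambda^1_x$ and $\nu_z=\mu^0_z-\mu^1_z$ be strictly increasing in the state. With $\circ$ denoting the entrywise product, (1) and (2) give

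$$
\psi(c,t)=\Pr(Y_t=1\mid A=1)-\frac{t^2}{2}\sum_{x,z}\pi_{xz}S_c\big\{(S_c^{-1}\lambda^1_x)\circ(S_c^{-1}\nu_z)\big\}+O(t^3).
$$

The function $\psi$ is jointly smooth, so we may differentiate this expansion in $c$:

$$
\partial_c\psi(0,t)=-\frac{t^2}{2}\sum_{x,z}\sum_{u\ne v}\pi_{xz,u}H_{uv}(\lambda^1_{xv}-\lambda^1_{xu})(\nu_{zv}-\nu_{zu})+O(t^3).
$$

Every summand is positive. For a small $t_1>0$, the derivative at $t_1$ is thus negative, and the rank conditions hold on $[0,t_1]$. Multiplying all intensities by $t_1/\tau$ gives the required model on $[0,\tau]$. This proves Proposition 3. ∎

## Appendix D. Proof of the convergence rate

Let $\varepsilon$ be the uniform distance between the fitted and true functions $\mathbf F$. By the minimizing property and the Dvoretzky–Kiefer–Wolfowitz inequality,

$$
\varepsilon\le2\|\hat{\mathbf F}_n-\mathbf F\|_\infty=O_P(n^{-1/2}).
$$

Below, $\lesssim$ hides constants that depend only on $\Theta$ and the true model. By compactness, derivatives of each fixed order are bounded over $\Theta$. The Landau–Kolmogorov inequality on an interval states that

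$$
\|h^{(j)}\|_\infty\lesssim\|h\|_\infty^{1-j/J}\|h\|_{C^J}^{j/J},\qquad 0\le j\le J.
$$

Take $J=2\kappa+2$. The fitted and true outputs $(p,f,g)$, and their derivatives up to order $\kappa$, then differ by $\lesssim\varepsilon^{1/2}$.

Fix an arm. Let $d(t)$ be the distance from the fitted $(q(t),\theta(t))$ to the nearest structure-preserving relabeling of the true value. Identity (9) gives an integer $b_1\ge1$ such that

$$
|\Delta^a(t)|\,d(t)^{b_1}\lesssim\varepsilon^{1/2}.
$$

The function $\Delta^a$ is analytic and not identically zero, so it has finitely many zeros, each of finite order. Hence there is a $b_2\ge0$ such that, for small $\eta$, every subinterval of length $\eta$ contains a point where $|\Delta^a|\gtrsim\eta^{b_2}$. The function $d$ is Lipschitz, uniformly over $\Theta$. Therefore

$$
\sup_td(t)\lesssim\eta+(\varepsilon^{1/2}\eta^{-b_2})^{1/b_1}.
$$

Choosing $\eta=\varepsilon^{1/\{2(b_1+b_2)\}}$ gives $\sup_td(t)=O_P(n^{-c})$ with $c=1/\{4(b_1+b_2)\}$. We use the smaller of the exponents from the two arms.

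By R2 and compactness, distinct relabelings of the truth are uniformly separated on $[0,\tau]$. For small $\varepsilon$, the nearest relabeling is therefore the same at all times. By R3, it is the same in both arms. Finally, Gronwall's inequality shows that the risks (2), including those with $\mu=0$, are Lipschitz functions of $(\pi,\theta^0,\theta^1)$ in the uniform norm on $\Theta$. This proves Proposition 4. ∎
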